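\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A well-posed closed Dirichlet problem in the cold plasma model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed Dirichlet problem for the elliptic-hyperbolic equation
$[(x-y^2)u_x]_x+u_{yy}=f$ is shown to be well-posed in $L^2$ under a
radiation condition, on a class of starlike domains which includes
discs and rectangles surrounding the origin. The solution is the limit
of the solutions with small absorption. On the same domains a weak
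solution of finite energy exists exactly when $f$ lies in a certain
proper closed subspace, which corrects a theorem of Otway. A starlike
boundary alone does not give uniqueness, but the limit of small
absorption exists on almost every horizontal translate of any bounded
domain.

\medskip

\noindent\textbf{Key words}. Equations of mixed type, cold plasma
model, closed boundary value problem, radiation condition, limiting
absorption principle

\medskip

\noindent\textbf{AMS subject classifications}. 35M12, 35D30, 47A40, 82D10
\end{abstract}

\section{Introduction}

The equation $(x-y^2)u_{xx}+u_{yy}+\kappa u_x=f$ models waves in a
cold plasma near a point, the origin, at which a resonance curve
touches a flux line \cite{W}. Morawetz, Stevens, and Weitzner
\cite{MSW} found that for $\kappa=1/2$ classical solutions cannot be
prescribed on the whole boundary of a typical domain. They asked for a
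well-posed version of this \emph{closed} Dirichlet problem. We consider
the formally self-adjoint case $\kappa=1$:
\begin{equation}\label{problem}
Lu\equiv(Ku_x)_x+u_{yy}=f\ \mbox{ in }\Omega,\qquad
u=0\ \mbox{ on }\partial\Omega,\qquad K=x-y^2 .
\end{equation}

Otway \cite{O1} obtained existence results without uniqueness. Later,
adapting a method of Lupo, Morawetz, and Payne \cite{LMP}, he stated
(\cite{O2}, Theorem 2.2) that (\ref{problem}) has a unique weak
solution in the energy space $H^1_0(\Omega;K)$ whenever
$|K|^{-1/2}f\in L^2$. His domains lie in the half-plane $x\ge0$, have
the origin on their boundary, and are star-shaped for the flow of
$-(mx,\mu y)$ with $m>3\mu>0$.

In Sec.\ 2 we prove that (\ref{problem}) has exactly one
\emph{outgoing} solution for every $f\in L^2(\Omega)$, and that it
depends continuously on $f$ (Theorem \ref{main}). The origin may be an
interior point, and the domain may extend into $x<0$. The starlike
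condition is needed only for some $m>2\mu\ge0$, and only on part of the
boundary. We add local conditions on the non-elliptic boundary. These
hold for discs of radius at most $2$ about the origin and for the
rectangles $(-a,a')\times(-b,b)$ with $a\ge0$, $a'>b^2$. To our
knowledge, no well-posed closed problem was previously known on a
domain surrounding the origin.

The change of solution class is necessary. In Sec.\ 3 we show that on
each of our domains a solution in $H^1_0(\Omega;K)$ exists only for $f$
in a proper closed subspace of $L^2$, which we identify. In particular,
the existence assertion of \cite{O2} is false on the rectangle
$(0,2)\times(-1,1)$. Some condition on the hyperbolic boundary is also
necessary, as we show by a polynomial solution vanishing on the
boundary of a smooth star-shaped domain. With no geometric hypothesis
at all, a canonical solution still exists for almost every position of
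the domain (Theorem \ref{ae}).

That closed problems of mixed type require singular solutions goes back
to Morawetz \cite{Mo}. Our reduction to a bounded self-adjoint operator
is classical in the theory of rotating fluids \cite{R}. The idea of
applying Mourre's commutator method to such operators by means of an
escape function is due to Colin de Verdi\`ere and Saint-Raymond
\cite{CS}, \cite{C}, who work on manifolds without boundary. Limiting
absorption for a purely hyperbolic Dirichlet problem with constant
coefficients was proved by Dyatlov, Wang, and Zworski \cite{DWZ} using
layer potentials; see also \cite{Li}. Kachanovska and Peillon \cite{KP}
obtain limiting absorption and a radiation condition for a different
cold plasma equation, which is elliptic on both sides of the resonance.
The main new step here is the construction of an $abc$ multiplier which
is \emph{tangent} to the boundary. It allows the type change, the
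origin, corners, and characteristic boundary points to be treated
together.

\subsection{Remarks on the physical model}

Collisions give the dielectric tensor a small imaginary part. We
represent this by the problem
\begin{equation}\label{damped}
\left[(K-i\eps\omega)u_x\right]_x+u_{yy}=f\ \mbox{ in }\Omega,\qquad
u=0\ \mbox{ on }\partial\Omega .
\end{equation}
Here $\omega=1$, except in one case specified below, in which the
boundary touches the resonance curve at the origin and $\omega=x+y^2$.
For $\eps\ne0$ this problem has a unique solution $u_\eps=G_\eps f$,
which absorbs the power
\begin{equation}\label{power}
\eps\iint_\Omega\omega|\partial_xu_\eps|^2\,dxdy
=\Im\iint_\Omega f\,\overline{u_\eps}\,dxdy .
\end{equation}
The outgoing solution is the limit of $u_\eps$ as $\eps\downarrow0$. It
will turn out to have finite energy precisely when (\ref{power}) tends
to zero. Thus requiring finite energy excludes every forcing function
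that heats the plasma in the collisionless limit.

In what follows $\Omega$ is a bounded Lipschitz domain which meets the
curve $K=0$, and $\mathbf n=(n_1,n_2)$ is its outward normal. Functions
are complex-valued and are extended by zero outside $\Omega$. Vector
fields are real. The $L^2$ product $\langle\,,\rangle$ is linear in its
first entry, and $C$, $c_0$ denote positive constants.

\section{Outgoing solutions to closed boundary value problems}

Let $q(\xi,\eta)=K\xi^2+\eta^2$, and write $q(\cdot,\cdot)$ for its
polarization. Real quadratic forms act on complex vectors as Hermitian
forms. Put
\[
Q(u,v)=\iint\left(Ku_x\bar v_x+u_y\bar v_y\right),\qquad
\|u\|_K^2=\iint\left(|K||u_x|^2+|u_y|^2\right).
\]
The completion of $C_0^\infty(\Omega)$ in this norm is
$H^1_0(\Omega;K)$. It embeds in $L^2$ by Poincar\'e's inequality in
$y$. As in \cite{O2}, a \emph{weak solution} of (\ref{problem}) is a
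$u\in H^1_0(\Omega;K)$ with $Q(u,v)=-\langle f,v\rangle$ for all $v$ in
that space.

Let $\lambda=(\sqrt{17}-1)/8$. Then $4\lambda^2+\lambda=1$, so the
parabola $x=\lambda y^2$ is characteristic. Below, $\gamma(x)$ and
$h(y)$ denote $C^\infty$ functions, and
\[
D(y)=h(y)-y^2+h'(y)^2 .
\]
We call $\Omega$ \emph{tame} if near each point $p\in\partial\Omega$
with $K(p)\le0$ it has one of the following forms.
\begin{itemize}
\item[(T)] \emph{Timelike arc}: one side of a graph $y=\gamma(x)$, with
$1+K\gamma'^2>0$ at $p$. If $K(p)=0$, we also require
$\frac{d}{dx}K(x,\gamma(x))>0$ at $p$.
\item[(S)] \emph{Spacelike arc}: the set $x>h(y)$, with $D<0$ at $p$.
\item[(ST)] \emph{Corner}: the intersection of a set of type (S) and a
set of type (T).
\item[(C)] \emph{Characteristic point}: the set $x>h(y)$, with $D=0$
and $D'h'>0$ at $p$.
\item[(O)] \emph{Tangency at the origin}: $p=0$, all of $\Omega$ lies
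in $x>0$, and near $p$ it is the set $x>h(y)$, with $h''(0)<2\lambda$.
\end{itemize}
Apart from nondegeneracy, the main content of the definition is that
spacelike arcs lie on the left of the domain. We call $\Omega$
\emph{starlike} if, for some constants $m>2\mu\ge0$,
\begin{equation}\label{star}
mxn_1+\mu yn_2\ge0\quad\mbox{a.e. on }
\partial\Omega\cap\{x>\lambda y^2\}.
\end{equation}

Set $\omega=x+y^2$ if (O) occurs and $\omega=1$ otherwise. Fix $N>0$
with $K+N\omega\ge\omega$ on $\Omega$. Let $\HH$ be the completion of
$C_0^\infty(\Omega)$ for the inner product
\[
(u,v)=Q(u,v)+NP(u,v),\qquad P(u,v)=\iint\omega u_x\bar v_x ,
\]
with norm $\|\cdot\|$. Then $\HH\subset H^1_0(\Omega;K)$, and
$\HH=H^1_0(\Omega)$ if $\omega=1$. The inclusion $J:\HH\to L^2$ is
compact, because Rellich's theorem applies on $|y|>\delta$ while
$\iint_{|y|<\delta}|u|^2\le C\delta\iint|u_y|^2$.

Define a bounded self-adjoint operator $T$ on $\HH$ by $(Tu,v)=Q(u,v)$,
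and let $R(z)=(T-z)^{-1}$. The form $P$ is represented by $(1-T)/N$.
Hence for nonreal $\zeta$ the unique $u\in\HH$ with
$Q(u,v)+\zeta P(u,v)=-\langle f,v\rangle$ for all $v\in\HH$ is
\begin{equation}\label{resolvent}
u=(z-1)R(z)J^*f,\qquad z=\zeta/(\zeta-N).
\end{equation}
Taking $\zeta=-i\eps$ defines $G_\eps f$. In that case
$\Im z=\eps N/(N^2+\eps^2)$.

\begin{lemma}\label{hardy}
For $\phi\in H^1_0(\Omega;K)$ and small $\eps>0$,
\[
\iint_{x>\lambda y^2}\frac{|\phi|^2}{\omega}\le C\|\phi\|_K^2,\qquad
\iint_{|K|\le2\eps\omega}\frac{|\phi|^2}{\omega}\le C\eps\|\phi\|_K^2 .
\]
\end{lemma}

\emph{Proof.} We may take $\phi\in C_0^\infty(\Omega)$. On the curve
$x=ty^2$, Hardy's inequality gives
$\int|\phi|^2dy\le4\int y^2|\phi_y+2ty\phi_x|^2dy$. Integrate over
$|t|<1/2$, where $|K|\ge y^2/2$ and $dxdy=y^2dtdy$. It follows that
\[
e(x)=\int_{y^2>2|x|}\frac{|\phi|^2}{y^2}\,dy+\int|\phi_y|^2dy
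\]
satisfies $\int e\,dx\le C\|\phi\|_K^2$. Let $r=(|x|+y^2)^{1/2}$.
Comparing $\phi(x,y)$ with $\phi(x,y')$ and averaging over $2r<y'<3r$,
we get $|\phi(x,y)|^2\le Cr\,e(x)$. It remains to integrate $r/\omega$
in $y$ for fixed $x$.

If $\omega=1$, the first assertion is clear. On $|K|\le2\eps$ we have
$r\le C(|y|+\sqrt\eps)$, and $y^2$ ranges over an interval of length at
most $4\eps$, so $\int r\,dy\le C\eps$. In case (O),
$r/\omega\le x^{-1/2}$, and the two regions have vertical sections of
length $O(\sqrt x)$ and $O(\eps\sqrt x)$. This completes the proof.

\subsection{An auxiliary vector field}

To a vector field $Y=b\partial_x+c\partial_y$ we associate the form
\[
B_Y(\xi,\eta)=\left[YK+K(c_y-b_x)\right]\xi^2-2(Kc_x+b_y)\xi\eta
+(b_x-c_y)\eta^2 .
\]
Integration by parts gives the $abc$ identity
\begin{equation}\label{abc}
-2\Re Q(u,Yu)=\iint B_Y(\nabla u),\qquad u\in C_0^\infty .
\end{equation}
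For a real function $\psi$ we have
$B_{\psi Y}=\psi B_Y+\Theta(\nabla\psi,Y)$, where
\begin{equation}\label{theta}
\begin{split}
\Theta(\theta,Y)&=(b\theta_1+c\theta_2)\,q(\xi,\eta)
-2(K\theta_1\xi+\theta_2\eta)(b\xi+c\eta)\\
&=(b\theta_1-c\theta_2)(\eta^2-K\xi^2)-2(Kc\theta_1+b\theta_2)\xi\eta .
\end{split}
\end{equation}
If $K=-k^2$ with $k>0$, then
\begin{equation}\label{null}
2k\,\Theta(\theta,Y)=\sum_\pm(k\theta_1\mp\theta_2)(b\pm kc)(k\xi\pm\eta)^2 .
\end{equation}
This is positive definite when $k\theta_1>|\theta_2|$ and $b>k|c|$. For
$X_h=(x-h(y))\partial_x$ we find
\begin{equation}\label{Xh}
B_{X_h}=(\eta+h'\xi)^2-D\xi^2 .
\end{equation}
In case (O), $h=\ell y^2+O(y^3)$ with $0\le\ell<\lambda$, so
$D=(4\ell^2+\ell-1)y^2+O(y^3)$. Thus
$B_{X_h}\ge c_0(y^2\xi^2+\eta^2)$ near the origin.

Let $\VV$ be the linear space of smooth, compactly supported vector
fields on $\mathbb R^2$ with $Y\cdot\mathbf n=0$ a.e.\ on
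$\partial\Omega$. In case (O) we also require $Y$ to be a constant
multiple of $X_h$ near the origin. For $Y\in\VV$ we have $Y1_\Omega=0$
as a distribution, so the flow of $Y$ preserves $\Omega$. Write
$F=\overline\Omega\cap\{K\le0\}$.

\begin{lemma}\label{escape}
If $\Omega$ is tame, there are $X\in\VV$ and a smooth real function $M$
such that
\[
B_X\ge c_0(\omega\xi^2+\eta^2)\ \mbox{ on }F,\qquad
B_X+Mq\ge c_0(\omega\xi^2+\eta^2)\ \mbox{ on }\overline\Omega .
\]
\end{lemma}

\emph{Proof.} If $\omega=1$, let $B_*=\xi^2+\eta^2$. In case (O) let
$B_*$ be a continuous positive definite form on $F\setminus\{0\}$ which
equals $B_{X_h}$ near the origin. In both cases
$B_*\ge c_0(\omega\xi^2+\eta^2)$ on $F$. The quotients $B_Y/B_*$,
$Y\in\VV$, form a linear subspace of $C(F\times S^1)$; in case (O) they
are constant near the origin. For the first inequality we must show
that one of them is strictly positive.

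Suppose not. By the Hahn-Banach Theorem, some probability measure on
$F\times S^1$ annihilates all these quotients. Let $Z\subset F$ be the
projection of its support, and let $p=(x_0,y_0)$ maximize $x$ on $Z$.
In case (O), a cut-off of $X_h$ shows that $Z\ne\{0\}$, and since
$x\ge0$ on $Z$ we can take $p\ne0$. For $Y\in\VV$ supported near $p$ we
then have:
\begin{equation}\label{alt}
\mbox{if $B_Y\ge0$ on $Z$, then $B_Y$ is positive definite at no point of $Z$.}
\end{equation}

Let $U$ be the part of $F\cap\{x\le x_0\}$ in a small closed disc about
$p$. The function
\[
\tau=x-x_0-(K-K(p))^2
\]
vanishes at $p$ and is negative on the rest of $U$. Put
$Y_1=\partial_x+\gamma'(x)\partial_y$ if $p$ is of type (T) or (ST),
and $Y_1=\partial_x$ otherwise. Then $\Theta(\nabla\tau,Y_1)\ge0$ on
$U$. Indeed, if $K(p)<0$ this form is positive definite by
(\ref{null}). If $K(p)=0$, then $\nabla\tau=(1,0)+O(K)$, so the form
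equals $(1+O(K))(\eta^2+|K|\xi^2)+O(K)\xi\eta$, which is nonnegative
for small $|K|$.

Put $Y_0=Y_1$ if $p$ is interior or of type (T), and $Y_0=(x-h(y))Y_1$
otherwise. This field is tangent to the boundary near $p$, and
$\Theta(\nabla\tau,Y_0)\ge0$ on $U$. Let
$\psi(t)=\exp(-1/(t+\delta))$ for $t>-\delta$ and $\psi(t)=0$
otherwise. Let $Y$ be $\psi(\tau)Y_0$ times a fixed cut-off, supported
in the disc and equal to $1$ near $p$. For small $\delta$, the form
$B_Y$ vanishes on $Z$ outside the set $U\cap\{\tau>-\delta\}$. That set
shrinks to $p$ as $\delta\to0$, and on it
\[
B_Y=\psi(\tau)\left[B_{Y_0}+(\tau+\delta)^{-2}\Theta(\nabla\tau,Y_0)\right],
\qquad(\tau+\delta)^{-2}\ge\delta^{-2}.
\]
So (\ref{alt}) is contradicted if
$B_{Y_0}+\Lambda\Theta(\nabla\tau,Y_0)$ is positive definite at $p$ for
some $\Lambda\ge0$.

Suppose $p$ is interior or of type (T). If $K(p)<0$, any large
$\Lambda$ will do. If $K(p)=0$, then at $p$ we have $\Theta=\eta^2$ and
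$B_{Y_0}(1,0)=Y_1K>0$, and again a large $\Lambda$ will do. If $p$ is
of type (S) or (ST), then $B_{Y_0}=\Theta((1,-h'),Y_1)$ at $p$, which
is positive definite by (\ref{null}).

There remains type (C). On $U\setminus\{p\}$ we have
$h(y)\le x\le h(y_0)$ and $y\ne y_0$. As $D'h'>0$, this gives $D(y)<0$.
By (\ref{Xh}), $B_{Y_0}$ is nonnegative on $U$ and positive definite
except at $p$. Thus (\ref{alt}) shows that $p$ is isolated in $Z$. At
$p$ the form $B_{Y_0}$ vanishes only on multiples of $(1,-h')$. The
tangent field $Y_2=h'\partial_x+\partial_y$ satisfies
\[
B_{Y_2}(1,-h')=h'-2y+2h'h''=D'\ne0 .
\]
Hence the form of $D'(y_0)Y_2+\Lambda Y_0$ is positive definite at $p$
for large $\Lambda$. Cutting this field off near $p$ contradicts
(\ref{alt}). The first inequality is proved.

For a small constant $M_0>0$, the form $B_X+M_0q$ satisfies the second
inequality on a neighborhood of $F$ in $\overline\Omega$. Near the
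origin in case (O), this holds because $M_0q$ supplies the term
$M_0x\xi^2$. The rest of $\overline\Omega$ is a compact subset of
$\{K>0\}$. So it suffices to add to $M_0$ a large multiple of a smooth
function which is positive for $K>0$ and zero for $K\le0$. This
completes the proof of Lemma \ref{escape}.

\subsection{The radiation condition}

\begin{lemma}\label{conj}
For each $Y\in\VV$ there is a bounded self-adjoint operator $S_Y$ on
$\HH$ such that $A_Y=i(Y-S_Y)$ is essentially self-adjoint on
$C_0^\infty(\Omega)$. All iterated commutators of $T$ with $A_Y$ are
bounded, $J^*$ maps $L^2$ boundedly into the domain of $A_Y$, and
\begin{equation}\label{comm}
(i[T,A_Y]u,u)=\iint B_Y(\nabla u)+2\Re(Tu,S_Yu),\qquad u\in\HH .
\end{equation}
If $Tu=0$, then $\iint B_Y(\nabla u)=0$.
\end{lemma}

\emph{Proof.} Consider the forms
$a(u,v)=\iint\sum a_{jk}\partial_ju\,\partial_k\bar v$ with smooth,
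real, symmetric coefficients such that $|a_{11}|\le C\omega$ and
$|a_{12}|\le C\omega^{1/2}$ on $\Omega$. They are bounded on $\HH$, and
they include $Q$ and the inner product. Integrating by parts,
$\dot a(u,v)=a(Yu,v)+a(u,Yv)$ is a form of the same kind. Only the
origin in case (O) needs checking, and for $Y=X_h$ we have
\[
\dot a_{11}=a_{11}-2h'a_{12}-(x-h)\partial_xa_{11},\qquad
\dot a_{12}=-h'a_{22}-(x-h)\partial_xa_{12}.
\]

Define $S_Y$ by $2(S_Yu,v)=(Yu,v)+(u,Yv)$. By Gronwall's inequality,
composition with the flow of $Y$ is a strongly continuous group on
$\HH$. It preserves $C_0^\infty(\Omega)$, which is therefore a core for
its generator $Y$. The bounded perturbation $Y-S_Y$ also generates a
group and is skew-symmetric, so it is skew-adjoint.

If $T_a$ represents $a$, then $iA_Y=S_Y-Y$ gives
\[
i[T_a,A_Y]=T_aS_Y+S_YT_a-T_{\dot a}.
\]
So the algebra generated by the $T_a$, which contains $S_Y$, is stable
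under commutation with $A_Y$. With (\ref{abc}) this also gives
(\ref{comm}). The assertion on $J^*$ follows from
$|(J^*f,Yv)|=|\langle f,Yv\rangle|\le C\|f\|_{L^2}\|v\|$.

Finally let $T(t)=e^{itA_Y}Te^{-itA_Y}$. If $Tu=0$, then
$((T(t)-T)u,e^{itA_Y}u)=0$. Dividing by $t$ and letting $t\to0$ shows
that (\ref{comm}) vanishes. This completes the proof.

\bigskip

Let $\Omega$ be tame, fix $X$ as in Lemma \ref{escape}, and write
$A=A_X$. For $s\ge0$ let $\HH_s$ be the domain of $(1+A^2)^{s/2}$, with
norm $\|\cdot\|_s$, and let $\HH_{-s}$ be its dual with respect to
$(\,,)$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $A$ for
$[0,\infty)$ and $(-\infty,0)$.

By Lemma \ref{conj} and duality, $J$ extends to a bounded map
$\HH_{-1}\to L^2$. This map is injective. Indeed, for large $\Lambda$
the operator $\Lambda-X=\Lambda+iA-S_X$ maps $\HH$ onto $\HH_{-1}$. If
$v\in\HH$ and $\Lambda v-Xv$ vanishes as a function, then
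$\iint(2\Lambda+\operatorname{div}X)|v|^2=0$, so $v=0$. Thus
\[
\HH_{-1}=\{v+Xw:\ v,w\in\HH\}\subset L^2(\Omega).
\]
Because $X$ is tangent to $\partial\Omega$, membership in this space
expresses the Dirichlet condition on the whole boundary. The operator
$T$ is bounded on $\HH_{\pm1}$. For $\phi\in C_0^\infty(\Omega)$ we have
$T\phi=-J^*L\phi$, and such $\phi$ are dense in $\HH_1$. So
$u\in\HH_{-1}$ satisfies $Lu=f$ in $\Omega$, in the sense of
distributions, if and only if $Tu=-J^*f$.

We call $u\in\HH_{-1}$ \emph{outgoing} if
\begin{equation}\label{rad}
\Pi_-u\in\HH ,
\end{equation}
and \emph{incoming} if $\Pi_+u\in\HH$. An \emph{outgoing solution} of
(\ref{problem}) is an outgoing $u$ with $Lu=f$ in $\Omega$. Condition
(\ref{rad}) demands finite energy for only one sign of the frequency
along $X$.

\subsection{Main result}

\begin{lemma}\label{kernel}
If $\Omega$ is tame and starlike, then $T$ is injective on $\HH$.
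\end{lemma}

\emph{Proof.} Let $Tu=0$; we may take $u$ real. Put
$\sigma=x-\lambda y^2$, $V=mx\partial_x+\mu y\partial_y$, and
$\BB(W)=\iint B_W(\nabla u)$. Fix a smooth nonincreasing function $\chi$
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\emph{Step 1.} We show that $\BB(W)\le0$ for every smooth field $W$
supported in $\{\sigma>0\}$ with $W\cdot\mathbf n\ge0$ a.e. By Lemma
\ref{conj}, $\BB(W)$ depends only on $W\cdot\mathbf n$. By a partition
of unity we may assume that $W$ is supported near a boundary point
$p=(x_0,y_0)$ with $\sigma(p)>0$.

Suppose first that $W$ has compact support in $\{K>0\}$, and let
$\Psi_t$ be its flow. As $W1_\Omega\le0$ in the sense of distributions,
$u^t=u\circ\Psi_t$ vanishes a.e.\ outside $\Omega$ for $t\ge0$. So
$u^t-u\in H^1_0(\Omega)$, with support in $\{K>0\}$. Since $Tu=0$,
\[
Q(u^t,u^t)=Q(u^t-u,u^t-u)\ge0 .
\]
The left side vanishes at $t=0$. A change of variables shows that its
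derivative there is $-\BB(W)$. Hence $\BB(W)\le0$.

Now let $K(p)=-k^2$ with $k\ge0$. At $p$ we have $k<2\lambda|y|$, so
$\mu|y|k<mx$. If $p$ were of type (S), (ST), or (C), then $|h'|\le k$
would give $-mx+\mu yh'<0$, contrary to (\ref{star}). So $p$ is of type
(T), and locally $\Omega=\{\rho>0\}$ with $\rho=\pm(y-\gamma(x))$ and
$q(\nabla\rho)>0$. Without changing $W\cdot\mathbf n$ we may take
\[
W=-a\,(K\rho_x\partial_x+\rho_y\partial_y),\qquad a\ge0,
\]
with $a$ smooth and supported near $p$. By (\ref{theta}),
\begin{gather*}
\Theta(\nabla\rho,W)=a\left[(K\rho_x\xi+\rho_y\eta)^2
-K(\rho_x\eta-\rho_y\xi)^2\right],\\
|\Theta(\nabla x,W)|\le C|K|(\xi^2+\eta^2).
\end{gather*}
Let $\chi_\delta=\chi(\rho/\delta)$ if $K(p)<0$, and
$\chi_\delta=\chi(\rho/\delta)\chi((x-x_0)/\delta)$ if $K(p)=0$. By
(T), the normal component of $(1-\chi_\delta)W$ is supported in
$\{K>0\}$. So $\BB((1-\chi_\delta)W)\le0$ by the preceding paragraph.

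On the support of $\chi_\delta W$ in $\Omega$ we have $K\le C\delta$,
and $|K|\le C\delta$ where the cut-off in $x$ is not constant. As
$\chi'\le0$, the two displayed formulas give
$B_{\chi_\delta W}\le C(\xi^2+\eta^2)$ uniformly in $\delta$. Therefore
$\BB(W)\le C\iint_{\operatorname{supp}\chi_\delta W}|\nabla u|^2$,
which tends to $0$ with $\delta$.

\emph{Step 2.} Let $\varphi(\sigma)=1-\chi(\sigma/\delta)$. Step 1 gives
$\BB(\varphi V)-\mu Q(u,\varphi u)\le0$. Since
$B_V-\mu q=(m-2\mu)(y^2\xi^2+\eta^2)$, this reads
\begin{equation}\label{poho}
(m-2\mu)\iint\varphi\,(y^2u_x^2+u_y^2)+\iint\varphi'(\sigma)\,I\le0,
\end{equation}
where
$I=\Theta(\nabla\sigma,V)(\nabla u)-\mu u\,q(\nabla\sigma,\nabla u)$.
Let $w=u_y+2\lambda yu_x$ be the $y$-derivative of $u$ along the curves
$\sigma=\mbox{const}$. Using $4\lambda^2+\lambda=1$ we have
\begin{gather*}
q(\nabla\sigma,\nabla u)=\sigma u_x-2\lambda yw,\qquad
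Vu=\mu yw+(V\sigma)u_x,\\
q(\nabla u)=\sigma u_x^2+w^2-4\lambda yu_xw .
\end{gather*}
Therefore
\[
I=(V\sigma)w^2+\lambda\mu\,(4y^2w^2+2yuw)
-\sigma\left[(V\sigma)u_x^2+2\mu yu_xw+\mu uu_x\right].
\]
Here $V\sigma=m\sigma+(m-2\mu)\lambda y^2\ge0$ for $\sigma>0$. On almost
every curve $\sigma=\mbox{const}>0$ we have $\int(2yuw+u^2)dy=0$, and so
\[
\int(4y^2w^2+2yuw)\,dy=\int(2yw+u)^2dy\ge0 .
\]
The square bracket in $I$ is integrable on $\{\sigma>0\}$, by Lemma
\ref{hardy} for the term $uu_x$. The factor $\sigma\varphi'$ is
uniformly bounded and supported in $\delta\le\sigma\le2\delta$, so the
contribution of the bracket tends to $0$ with $\delta$.

Letting $\delta\to0$ in (\ref{poho}), we get $\nabla u=0$ on
$\{\sigma>0\}$, which contains $\{K>0\}$. Then $\BB(X)=0$ and the first
inequality of Lemma \ref{escape} give $u=0$. This completes the proof
of Lemma \ref{kernel}.

\bigskip

We use the following form of Mourre's theorem \cite{M}, \cite{JMP}.
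\emph{Let $T$ and $A$ be self-adjoint, with $T$ and all its iterated
commutators with $A$ bounded. Suppose that
$(i[T,A]u,u)\ge c_0\|u\|^2$ on the spectral subspace of $T$ for an open
interval $\mathcal I$. Then for $s>1/2$ the resolvent
$R(z):\HH_s\to\HH_{-s}$ extends continuously in norm to $\mathcal I$
from each half-plane $\pm\Im z>0$.} We denote the boundary values by
$R_\pm(E)$, $E\in\mathcal I$. One-sided estimates such as
(\ref{oneside}) below are also known in this setting \cite{J}; we
include a short proof.

\begin{lemma}\label{lap}
If $\Omega$ is tame and starlike, Mourre's theorem applies on an
interval $\mathcal I$ about $0$. For $E\in\mathcal I$ and $g\in\HH_1$,
the equation $(T-E)u=g$ has $R_+(E)g$ as its unique outgoing solution
and $R_-(E)g$ as its unique incoming solution.
\end{lemma}

\emph{Proof.} We have
$\iint Mq(\nabla u)=\Re(Tu,Mu)+O(\|u\|\,\|u\|_{L^2})$. So Lemma
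\ref{escape} and (\ref{comm}) give
\begin{equation}\label{mourre}
c_0\|u\|^2\le(i[T,A]u,u)+C\|Tu\|^2+C\|Ju\|_{L^2}^2 .
\end{equation}
As $\mathcal I$ shrinks to $0$, the projection $1_{\mathcal I}(T)$ tends
strongly to $0$ by Lemma \ref{kernel}. As $J$ is compact,
$J1_{\mathcal I}(T)\to0$ in norm. Thus Mourre's theorem applies. For
small nonreal $z$, the identity $\Im z\,\|R(z)g\|^2=\Im(R(z)g,g)$ now
gives
\begin{equation}\label{half}
\|R(z)g\|\le C|\Im z|^{-1/2}\|g\|_1 .
\end{equation}

Next we show that
\begin{equation}\label{smooth}
[T,\Pi_\pm]:\HH_{-1}\to\HH_1\ \mbox{ is bounded.}
\end{equation}
For integers $j$ let $\Pi_j=1_{[j,j+1)}(A)$. Let $\psi$ be a Schwartz
function with $\int\psi(t)e^{it\tau}dt=1$ for $|\tau|\le2$. Then
\[
\Pi_jT\Pi_l=\int\psi(t)e^{-it(j-l)}\,\Pi_je^{itA}Te^{-itA}\Pi_l\,dt .
\]
Integrating by parts gives $\|\Pi_jT\Pi_l\|\le C(1+|j-l|)^{-5}$. In
$[T,\Pi_+]=\Pi_-T\Pi_+-\Pi_+T\Pi_-$ only indices with $|j-l|=|j|+|l|$
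occur, and summing over them proves (\ref{smooth}).

Let $\Im z>0$ and $v=\Pi_-R(z)g\in\HH_1$. Then $(T-z)v=g'$, where
$g'=\Pi_-g+[T,\Pi_-]R(z)g$ satisfies $\|g'\|_1\le C\|g\|_1$. Because
$(v,Av)\le0$,
\[
(i[T,A]v,v)=2\Im z\,(v,Av)+2\Im(g',Av)\le C\|g\|_1\|v\| .
\]
Also $\|Tv\|\le|z|\|v\|+\|g'\|$ and
$\|Jv\|_{L^2}\le C\|v\|_{-1}\le C\|g\|_1$. For small $|z|$,
(\ref{mourre}) therefore gives $\|v\|\le C\|g\|_1$. The equation
$(T-z)Av=Ag'+[T,A]v$ then bounds $|\Im z|\|Av\|$. The lower half-plane
is treated in the same way, so
\begin{equation}\label{oneside}
\|\Pi_\mp R(z)g\|+|\Im z|\,\|\Pi_\mp R(z)g\|_1\le C\|g\|_1,
\qquad\pm\Im z>0 .
\end{equation}
After shrinking $\mathcal I$, we conclude that $R_+(E)g$ is outgoing
and $R_-(E)g$ is incoming. Both solve the equation.

Finally, let $u$ be outgoing with $(T-E)u=0$. For $g\in\HH_1$ and
$v_\eps=R(E-i\eps)g$,
\[
(u,g)=-i\eps(u,v_\eps)=-i(\Pi_-u,\eps v_\eps)-i(u,\eps\Pi_+v_\eps).
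\]
By (\ref{half}), $\eps v_\eps\to0$ in $\HH$ as $\eps\downarrow0$. By
(\ref{oneside}), $\eps\Pi_+v_\eps$ is bounded in $\HH_1$, so it tends
weakly to $0$ there. Hence $(u,g)=0$ for all $g$, and $u=0$. The
incoming case is symmetric. This completes the proof.

\begin{theorem}\label{main}
Let $\Omega$ be tame and satisfy (\ref{star}) for some $m>2\mu\ge0$.
Then for every $f\in L^2(\Omega)$ the closed Dirichlet problem
(\ref{problem}) has a unique outgoing solution $u=Gf$, and
\[
\|u\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)} .
\]
As $\eps\downarrow0$, $G_\eps\to G$ in the operator norm of
$L^2(\Omega)$. In particular, $G$ does not depend on the choice of $X$
or $N$. If $\omega=1$, as is the case when $0\in\Omega$, the convergence
holds in the norm of operators
$H^{-s}(\mathbb R^2)\to H^s(\mathbb R^2)$ for $0\le s<1/2$.
\end{theorem}

\emph{Proof.} The maps $J^*:L^2\to\HH_1$ and $J:\HH_{-1}\to L^2$ are
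bounded. So Lemma \ref{lap} gives existence, uniqueness, and the
estimate, with $G=-JR_+(0)J^*$. Convergence follows from
(\ref{resolvent}) and Mourre's theorem. If $\omega=1$, then $J$ also
maps $\HH$ into $H^1(\mathbb R^2)$. By interpolation it maps
$\HH_{s-1}$ into $H^s$, and $J^*$ maps $H^{-s}$ into $\HH_{1-s}$. As
$1-s>1/2$, Mourre's theorem applies again. This completes the proof of
Theorem \ref{main}.

\section{Weak solutions to closed boundary value problems}

We now determine when (\ref{problem}) is solvable in the sense of
\cite{O2}. By (\ref{power}), the limiting absorbed power is
$\Im\langle f,Gf\rangle\ge0$. Hence the forcing functions which produce
no heating form the closed subspace
\[
\mathcal Z=\{f\in L^2(\Omega):\Im\langle f,Gf\rangle=0\}=\ker(G-G^*).
\]
Note that $G^*=-JR_-(0)J^*$ is the limit of $G_\eps$ as $\eps\uparrow0$,
and that $G^*f$ is the incoming solution.

\begin{theorem}\label{weak}
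Under the hypotheses of Theorem \ref{main}, $\mathcal Z$ is a proper
subspace of $L^2(\Omega)$. For $f\in L^2(\Omega)$, problem
(\ref{problem}) has a weak solution in $H^1_0(\Omega;K)$ if and only if
$f\in\mathcal Z$. That solution is then unique, equals $Gf$, and lies
in $\HH$.
\end{theorem}

\emph{Proof.} If $f\in\mathcal Z$, then $Gf=G^*f$ is both outgoing and
incoming. So it lies in $\HH$ and is a weak solution.

Conversely, let $u$ be a weak solution. Fix $g\in L^2$ and put
$v=G_\eps g$. The functional
$\ell_\eps(\phi)=Q(\phi,v)+\langle\phi,g\rangle$ is continuous on
$H^1_0(\Omega;K)$, and it equals $-i\eps P(\phi,v)$ on
$C_0^\infty(\Omega)$. We claim that
\begin{equation}\label{claim}
|P(\phi,v)|\le C|\eps|^{-1}\|\phi\|_K,\qquad\phi\in C_0^\infty(\Omega).
\end{equation}
Granting this, the $\ell_\eps$ are uniformly bounded. They tend to $0$
on $C_0^\infty(\Omega)$ by (\ref{half}). Therefore
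$\ell_\eps(u)=\langle u,g\rangle-\langle f,G_\eps g\rangle\to0$. Letting
$\eps\to0$ from each side gives $u=G^*f=Gf$, as required.

To prove (\ref{claim}), take $\eps>0$, the other sign being the same,
and let $\|\phi\|_K=1$. Boundary points with $K=0$ are of type (T) or
(O). So we can patch together the fields $\partial_x$,
$\partial_x+\gamma'\partial_y$, and $X_h$ to obtain
$Y=b\partial_x+c\partial_y\in\VV$ with $b$ comparable to $\omega$ on a
layer $\Omega\cap\{|K|\le c_0\omega\}$. On this layer
\[
\omega v_x=a_1Yv-a_2v_y,\qquad a_1=\omega/b,\quad a_2=a_1c .
\]
Here $|a_1|+\omega|\partial_xa_1|\le C$. The function $a_2$ and its
gradient are bounded, and in case (O) $a_2$ vanishes near the origin.
From (\ref{half}), Lemma \ref{conj}, and
$A_YR(z)=R(z)A_Y+R(z)[T,A_Y]R(z)$ we get
\[
\|v\|\le C\eps^{-1/2},\qquad\|Yv\|\le C\eps^{-3/2}.
\]

Write $\phi=\phi_1+\phi_2$, where $\phi_2=\chi(|K|/\eps\omega)\phi$ and
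$\chi$ is as in Lemma \ref{kernel}. This cut-off satisfies
$\omega|\partial_x\chi|^2+|\partial_y\chi|^2\le C\eps^{-2}\omega^{-1}$,
and $\omega\le|K|/\eps$ on the support of $\phi_1$. So Lemma
\ref{hardy} gives
\[
\|\phi_1\|+\|\partial_y\phi_2\|_{L^2}\le C\eps^{-1/2},\qquad
\|\omega^{-1/2}\phi_2\|_{L^2}\le C\eps^{1/2}.
\]
Thus $|P(\phi_1,v)|\le C/\eps$. We integrate by parts in the two terms
of $P(\phi_2,v)$. Since $\|\omega^{-1/2}Yv\|_{L^2}\le C\|v\|$,
\[
\Big|\iint\partial_x\phi_2\,a_1\overline{Yv}\Big|
\le C\|\omega^{-1/2}\phi_2\|_{L^2}\left(\|Yv\|+\|v\|\right)\le C/\eps .
\]
The other term is
\[
\iint a_2\,\partial_x\phi_2\,\bar v_y
=\iint a_2\,\partial_y\phi_2\,\bar v_x
+\iint\phi_2\left(\partial_ya_2\,\bar v_x-\partial_xa_2\,\bar v_y\right)
=O(1/\eps).
\]
This proves (\ref{claim}).

It remains to show that $G\ne G^*$. Put $\Delta(E)=R_+(E)-R_-(E)$, an
operator from $\HH_1$ to $\HH_{-1}$. As $J$ is injective on $\HH_{-1}$,
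the range of $J^*$ is dense in $\HH_1$, and it suffices to show that
$\Delta(0)\ne0$.

Let $w$ be in the range of $\Delta(E)$, so that $(T-E)w=0$. Then
$\Pi_+w$ is an outgoing solution, and $-\Pi_-w$ an incoming solution, of
$(T-E)u=[T,\Pi_+]w$. By (\ref{smooth}) and Lemma \ref{lap},
\[
w=\Delta(E)[T,\Pi_+]w .
\]
So the continuous function $\|\Delta(E)\|$ takes values in
$\{0\}\cup[c_0,\infty)$. If it vanished at $E=0$ it would vanish on
$\mathcal I$, and by Stone's formula $T$ would be invertible.

But $\Omega$ meets $\{K=0\}$, so for any $\delta>0$ there is a nonzero
$a\in C_0^\infty(\Omega)$ supported in $\{|K|\le\delta\omega\}$. The
functions $\phi_n=e^{inx}a$ satisfy
$\|T\phi_n\|\le\delta\|\phi_n\|+\|a_y\|_{L^2}$ and $\|\phi_n\|\to\infty$.
Thus $T$ is not invertible. This completes the proof of Theorem
\ref{weak}.

\subsection{Explicit examples}

\emph{i}) The rectangle $(-a,a')\times(-b,b)$ with $a\ge0$ and $a'>b^2$
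is tame. The horizontal sides are of type (T), and the right side is
elliptic. The left side is of type (S), apart from its corners (ST)
and, if $a=0$, the origin (O). Condition (\ref{star}) holds for all $m$
and $\mu$. For $a=0$ the rectangle also satisfies every hypothesis of
\cite{O2}, Theorem 2.2. Smooth functions with compact support in
$\Omega\setminus\{K=0\}$ are dense in $L^2$, so Theorem \ref{weak}
gives:

\begin{corollary}
On $\Omega=(0,2)\times(-1,1)$ there is an
$f\in C_0^\infty(\Omega\setminus\{K=0\})$ for which (\ref{problem}) has
no weak solution in $H^1_0(\Omega;K)$.
\end{corollary}

Passing to real or imaginary parts, we may take $f$ real. The gap in
\cite{O2} is the claim that the auxiliary function $v$ in Lemma 2.1 of
that paper belongs to $H^1_0(\Omega;K)$. In the notation used there,
$v=\varphi(x^\mu/y^m)y^{M/\mu}$ near the origin, with
$2M=m-3\mu-2\delta$. Over a tube of flow lines on which
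$\varphi'\ne0$, the integral of $|K|v_x^2$ is comparable to
$\int_0y^{-1-2\delta/\mu}dy$, which diverges.

\emph{ii}) The disc $x^2+y^2<R^2$ with $R\le2$ is starlike and tame. On
its boundary, both $y^2(1+K\gamma'^2)$ and $x^2D$ equal
\[
\beta(x)=x^3+(R^2-x^2)(1-x^2).
\]
We have $\beta>0$ on $[0,R]$; for $x>1$ use $(4-x^2)(x^2-1)\le x^2<x^3$.
Also $\beta<0$ on $[-R,-\min(1,R)]$ and $\beta'>0$ on $(-\min(1,R),0)$.
So there are two points of type (C), with type (S) to their left and
timelike arcs to their right. Where $K=0$ we have $dK/dx=1+2x>0$ along
the circle, as (T) requires.

\emph{iii}) Tameness cannot be omitted from Theorem \ref{main}. The
polynomial $\Phi=15x^2-10xy^2+2y^4$ is positive away from the origin,
and so is
\[
(4x\partial_x+y\partial_y)\Phi=120x^2-60xy^2+8y^4 .
\]
Hence $\Omega=\{\Phi<1\}$ is a smooth bounded domain containing the
origin, and it is star-shaped with $m=4\mu$. The function
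$u_0=y(\Phi-1)$ vanishes on $\partial\Omega$, and
\[
Lu_0=15(4xy-2y^3)-10(y^3+6xy)+40y^3=0 .
\]
So uniqueness fails even among smooth solutions. Moreover, testing
(\ref{damped}) against $u_0$ gives
$\langle f,u_0\rangle=-i\eps\langle G_\eps f,\partial_x^2u_0\rangle$.
If $\langle f,u_0\rangle\ne0$, then $G_\eps f$ has no limit even as a
distribution on $\mathbb R^2$.

\subsection{Arbitrary bounded domains}

The last example shows that no convergence theorem holds for all
domains. However, such failures are exceptional among the translates of
any given domain.

\begin{theorem}\label{ae}
Let $\Omega$ be any bounded open set. Let $G_\eps^t$ be the solution
operator of (\ref{damped}), with $\omega=1$, on $\Omega_t=\Omega+(t,0)$.
For almost every $t\in\mathbb R$ and every $s>0$, $G_\eps^t$ converges
as $\eps\downarrow0$ in the norm of operators
$H^s(\mathbb R^2)\to H^{-s}(\mathbb R^2)$. For $f\in H^s$, the limit $u$
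of $G^t_\eps f$ is supported in $\overline{\Omega_t}$ and satisfies
\[
\langle u,L\phi\rangle=\iint_{\Omega_t}f\bar\phi
\]
for every $\phi\in C_0^\infty(\mathbb R^2)$ which vanishes on
$\partial\Omega_t$.
\end{theorem}

\emph{Proof.} We use the following result (\cite{Y}, Sec.\ 6.1): if $T$
is self-adjoint and $J$ is Hilbert-Schmidt, then $J(T-z)^{-1}J^*$ has
nontangential limits in Hilbert-Schmidt norm at almost every real
point. The inclusion $J:H^1_0(\Omega)\to H^{-s}(\mathbb R^2)$ has
singular values $O(j^{-(1+s)/2})$, so it is Hilbert-Schmidt.

Translating $\Omega_t$ back to $\Omega$ replaces $K$ by $K+t$. Thus
$G^t_\eps$ is given by (\ref{resolvent}) with $\zeta=t-i\eps$; that
formula uses no regularity of the boundary. The map $\zeta\mapsto z$ is
a real M\"obius transformation, so for $t\ne N$ it preserves
nontangential approach and null sets. This gives convergence for almost
every $t$, simultaneously for a sequence $s\to0$ and hence for all
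$s>0$.

Finally, $\phi$ restricts to an element of $H^1_0(\Omega_t)$, so
$\langle G^t_\eps f,L\phi+i\eps\phi_{xx}\rangle=\iint_{\Omega_t}f\bar\phi$.
Letting $\eps\downarrow0$ completes the proof.

\bigskip

\textbf{Remarks}. \emph{i}) Condition (\ref{star}) was used only in
Lemma \ref{kernel}. Theorems \ref{main} and \ref{weak} therefore hold
on every tame domain on which $Lu=0$ has no nonzero solution in $\HH$.

\emph{ii}) We do not claim that tameness is necessary on any particular
domain. Self-adjointness is used throughout, and the corresponding
question for $\kappa\ne1$ is not settled here.

\begin{thebibliography}{99}

\bibitem{C} Y. Colin de Verdi\`ere, Spectral theory of
pseudodifferential operators of degree 0 and an application to forced
linear waves, \emph{Anal. PDE} \textbf{13} (2020); arXiv:1804.03367.

\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, Attractors for
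two-dimensional waves with homogeneous Hamiltonians of degree 0,
\emph{Comm. Pure Appl. Math.} \textbf{73} (2020), 421--462.

\bibitem{DWZ} S. Dyatlov, J. Wang, and M. Zworski, Mathematics of
internal waves in a 2D aquarium, arXiv:2112.10191.

\bibitem{J} A. Jensen, Propagation estimates for Schr\"odinger-type
operators, \emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 129--144.

\bibitem{JMP} A. Jensen, E. Mourre, and P. Perry, Multiple commutator
estimates and resolvent smoothness in quantum scattering theory,
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{41} (1984),
207--225.

\bibitem{KP} M. Kachanovska and \'E. Peillon, Limiting absorption
principle for a hybrid resonance in a two-dimensional cold plasma,
arXiv:2510.15153.

\bibitem{Li} Z. Li, Internal waves in aquariums with characteristic
corners, arXiv:2402.01896.

\bibitem{LMP} D. Lupo, C. S. Morawetz, and K. R. Payne, On closed
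boundary value problems for equations of mixed elliptic-hyperbolic
type, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 1319--1348;
erratum, \textbf{61} (2008).

\bibitem{Mo} C. S. Morawetz, The Dirichlet problem for the Tricomi
equation, \emph{Comm. Pure Appl. Math.} \textbf{23} (1970), 587--601.

\bibitem{MSW} C. S. Morawetz, D. C. Stevens, and H. Weitzner, A
numerical experiment on a second-order partial differential equation of
mixed type, \emph{Comm. Pure Appl. Math.} \textbf{44} (1991),
1091--1106.

\bibitem{M} E. Mourre, Absence of singular continuous spectrum for
certain self-adjoint operators, \emph{Comm. Math. Phys.} \textbf{78}
(1981), 391--408.

\bibitem{O1} T. H. Otway, Energy inequalities for a model of wave
propagation in cold plasma, \emph{Publ. Mat.} \textbf{52} (2008),
195--234.

\bibitem{O2} T. H. Otway, Unique solutions to boundary value problems
in the cold plasma model, arXiv:0803.2226.

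\bibitem{R} J. V. Ralston, On stationary modes in inviscid rotating
fluids, \emph{J. Math. Anal. Appl.} \textbf{44} (1973), 366--383.

\bibitem{W} H. Weitzner, Lower hybrid waves in the cold plasma model,
\emph{Comm. Pure Appl. Math.} \textbf{38} (1985), 919--932.

\bibitem{Y} D. R. Yafaev, \emph{Mathematical Scattering Theory: General
Theory}, American Mathematical Society, Providence, 1992.

\end{thebibliography}

\end{document}
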